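\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{introtheorem}{Theorem}
\newtheorem*{againone}{Theorem 1}
\newtheorem*{againtwo}{Theorem 2}
\newtheorem*{againthree}{Theorem 3}

\DeclareMathOperator{\conv}{conv}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\D{\mathbb D}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cS{\mathcal S}
\newcommand{\ang}[1]{\langle #1\rangle}
\renewcommand{\emptyset}{\varnothing}

\title{Pseudo-disks and Intersection Graphs of Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

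\begin{document}

\begin{abstract}
A graph is called convex if it is the intersection graph of convex sets in the plane.
Convex graphs and pseudo-disk graphs are two standard generalizations of disk graphs, and we compare them both structurally and computationally.
On the structural side, we show that there are pseudo-disk graphs which are not convex.
We attach to every simple pseudoline arrangement a pseudo-disk graph which is a disk graph if the arrangement is stretchable, and has no convex representation otherwise.

On the computational side, it follows that every graph class lying between the disk graphs and the convex graphs is $\exists\R$-hard to recognize.
The same holds with disks replaced by the homothets of any smooth convex body, or by the similar copies of any convex body.
The main ingredient is that for each $r$ there is a disk graph with no convex representation whose sets can be pierced by $r$ lines.
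\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The intersection graph of a finite family of sets has a vertex for each set and an edge for each pair of sets that meet.
A basic example is a \emph{disk graph}, the intersection graph of closed disks in the plane, which models interference between transmitters of varying range.
Arguments about disk graphs tend to use one of two properties of disks.
The first is geometric: disks are convex.
The second is topological: two circles cross at most twice.
Keeping only the first property gives the \emph{convex graphs}, the intersection graphs of convex sets in the plane.
Keeping only the second gives the \emph{pseudo-disk graphs}.

Half of the comparison between these classes is well understood.
Triangle-free pseudo-disk graphs are planar \cite{Kra96}, so $K_{3,3}$, which is represented by six segments, is convex and is not a pseudo-disk graph.
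This paper concerns the other half: is every pseudo-disk graph convex?
To our knowledge, this has not been answered before.
There is some evidence for a positive answer.
Planar graphs, and hence triangle-free pseudo-disk graphs, are disk graphs by the circle packing theorem \cite{Koe36}.
Pseudo-disk graphs are string graphs, and almost all string graphs are convex \cite{PRY20}.
Non-convex string graphs do exist, for instance those which force exponentially many crossings \cite{KM91}, but pseudo-disks cannot pass through one another in this way.

We show that the answer is negative, and that the obstruction is the one which separates pseudolines from lines.

\begin{introtheorem}\label{thm:separation}
For every simple pseudoline arrangement $\cA$ there is a pseudo-disk graph $G(\cA)$ for which the following are equivalent: $\cA$ is stretchable; $G(\cA)$ is a disk graph; $G(\cA)$ is convex.
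In particular, there are pseudo-disk graphs which are not convex.
\end{introtheorem}

The obstruction cannot be detected locally.
For every $N$ there is a non-convex pseudo-disk graph in which any $N$ vertices induce a disk graph (Corollary~\ref{cor:local}).

Next, we turn to recognition problems.
Stretchability is complete for the existential theory of the reals \cite{Mne88,Sho91}.
This has been used to prove $\exists\R$-completeness of recognizing segment graphs \cite{KM94}, convex graphs \cite{Sch10}, unit disk graphs \cite{KaM12} and disk graphs \cite{MM13}.
The reduction for convex graphs is built from crossing segments, and so does not produce disk graphs.
The reduction for disk graphs draws its conclusion from the roundness of the sets.
Thus neither applies to the classes in between.
Results covering a whole interval of classes are known at the level of NP-hardness, for example between homothetic polygons and pseudo-disks \cite{KP08}.
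We obtain such a result for $\exists\R$.

\begin{introtheorem}\label{thm:hard}
Let $\cF$ be the family of all disks, of all homothets of a smooth convex body, or of all similar copies of a convex body.
Let $\cC$ be any class of convex graphs which contains all intersection graphs of members of $\cF$.
Then recognizing $\cC$ is $\exists\R$-hard.
\end{introtheorem}

Besides the known cases of disks and of convex sets, this covers the intersection graphs of convex pseudo-disks, of ellipses of bounded eccentricity, and of fat convex sets.

The outline of our reduction is that of McDiarmid and M\"uller \cite{MM13}.
Each pseudoline is encoded by two disjoint sets, so that a representation supplies a separating line, and each cell is marked by a small set.
For convex representations this outline has a gap: the set marking a cell may be long and thin, and may cross all of the separating lines.
An intersection graph has no direct way to say that a set is small, or that it lies inside another set.
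Most of our work goes into closing this gap, by means of the following theorem.

\begin{introtheorem}\label{thm:gadget}
Let $\cF$ be one of the families in Theorem~\ref{thm:hard}, and let $r\geq 1$.
There is an intersection graph $H$ of members of $\cF$ such that, for every representation of $H$ by convex sets in the plane and any $r$ lines, some set of the representation misses all $r$ lines.
\end{introtheorem}

The graph $H$ comes from a compactness argument, and we give no bound on its size.
This does not affect Theorem~\ref{thm:hard}, which uses one fixed graph, the one for $r=3$.

In Section~\ref{sec:background}, we fix terminology and isolate the one property of $\cF$ that we need.
In Section~\ref{sec:layouts}, we show that a line transversal induces a combinatorial structure which we call a layout.
In Section~\ref{sec:dense}, we show that dense point sets have no layouts, and deduce Theorem~\ref{thm:gadget}.
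Section~\ref{sec:nonconvex} contains the proofs of Theorems~\ref{thm:separation} and~\ref{thm:hard}, and Section~\ref{sec:questions} lists some open questions.

\section{Background}\label{sec:background}

We review intersection graphs in Section~\ref{sec:graphs} and pseudoline arrangements in Section~\ref{sec:pseudolines}.
Section~\ref{sec:families} introduces the families of convex bodies to which our results apply.
For more on pseudolines we refer to \cite{BLSWZ}, and for the class $\exists\R$ to \cite{Mat14}.

\subsection{Intersection graphs}\label{sec:graphs}

A \emph{representation} of a finite graph $G$ is a family of nonempty sets $C_v\subseteq\R^2$, one for each vertex, such that distinct vertices $v,w$ are adjacent exactly when $C_v\cap C_w\neq\emptyset$.
The graph is \emph{convex} if it has a representation by convex sets.
These may be taken compact.
Indeed, choose a point in each set and in each nonempty pairwise intersection, and replace $C_v$ by the convex hull of the chosen points that it contains.

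A \emph{family of pseudo-disks} is a family of closed Jordan regions in which any two boundary curves are either disjoint or meet in exactly two points, where they cross.
A \emph{pseudo-disk graph} is a graph represented by such a family.
In a finite family of closed disks, a small generic increase of the radii removes all tangencies and preserves the intersection graph.
So every disk graph is represented by disks which form a family of pseudo-disks.

We write $\D(p,\rho)$ for the closed disk with center $p$ and radius $\rho$.
A subset of the plane is \emph{somewhere dense} if it is dense in some nonempty open set.
If a finite union of sets is dense in a nonempty open set $O$, then one of the sets is dense in a nonempty open subset of $O$.

\subsection{Pseudoline arrangements}\label{sec:pseudolines}

A \emph{simple pseudoline arrangement} $\cA$ consists of the graphs of $n\geq 3$ continuous piecewise linear functions $\R\to\R$, such that any two meet in exactly one point, where they cross, and no three have a common point.
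Each cell of the complement has a sign vector in $\{+,-\}^n$, which records whether it lies above or below each pseudoline.
We denote the set of these sign vectors by $\cS(\cA)$.
It has exactly $1+n+\binom n2$ elements, and this is also the largest number of cells that $n$ straight lines can determine.

The arrangement is \emph{stretchable} if there are $n$ oriented lines whose cells have exactly the sign vectors $\cS(\cA)$.
Since the sign vectors of the cells determine an arrangement up to homeomorphism, this agrees with the usual definition; it is the formulation used in \cite{MM13}.
We need two known results.

\begin{thm}[Mn\"ev \cite{Mne88}, Shor \cite{Sho91}; see also \cite{Mat14}]\label{thm:mnev}
Deciding whether a simple pseudoline arrangement, given as a wiring diagram, is stretchable is $\exists\R$-complete.
\end{thm}

\begin{thm}[Bokowski and Sturmfels \cite{BS89}; see also {\cite[Section 8.3]{BLSWZ}}]\label{thm:minimal}
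There are arbitrarily large non-stretchable simple pseudoline arrangements which become stretchable when any one pseudoline is deleted.
\end{thm}

Theorem~\ref{thm:minimal} is usually stated in the projective plane.
Sending one pseudoline to infinity gives the form above.

\subsection{Exhaustive families}\label{sec:families}

A \emph{convex body} is a compact convex subset of $\R^2$ with nonempty interior.
It is \emph{smooth} if each boundary point lies on only one supporting line.
A \emph{homothety} is a map $x\mapsto \lambda x+a$ with $\lambda>0$.

\begin{defn}
A family $\cF$ of convex bodies is \emph{exhaustive} if it is closed under homotheties and, for every open half-plane $P$ and every compact set $Q\subseteq P$, some $D\in\cF$ satisfies $Q\subseteq D\subseteq P$.
An \emph{$\cF$-graph} is a graph represented by members of $\cF$.
\end{defn}

\begin{ex}\label{ex:exhaustive}
Suppose that a convex body $K$ has the origin as a boundary point with a unique supporting line, and let $u$ be the inner unit normal there.
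The interiors of the bodies $\lambda K$ increase with $\lambda$, and their union is the half-plane $\ang{x,u}>0$.
So if $Q$ is a compact subset of this half-plane, then $Q\subseteq \lambda K+\delta u$ for small $\delta>0$ and large $\lambda$, and this body lies in the half-plane.

A smooth body has such a boundary point for every direction $u$, so its homothets form an exhaustive family.
Every convex body has such a point for some $u$, so its similar copies form an exhaustive family.
Thus all the families in Theorem~\ref{thm:hard} are exhaustive.
\end{ex}

We will prove Theorems~\ref{thm:hard} and~\ref{thm:gadget} for all exhaustive families.
The approximation of half-planes in the definition can be made uniform in the direction.

\begin{lem}\label{lem:uniform}
Let $\cF$ be exhaustive and let $\eta>0$.
There is $R\geq 1$ such that for every unit vector $u$, some $D_\eta(u)\in\cF$ satisfies
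\[
\{x : |x|\leq 1,\ \ang{x,u}\geq 2\eta\}\ \subseteq\ D_\eta(u)\ \subseteq\ \{x : |x|\leq R,\ \ang{x,u}\geq \eta\}.
\]
\end{lem}

\begin{proof}
Given a unit vector $u_0$, choose $D\in\cF$ which contains $\{x:|x|\leq 1,\ \ang{x,u_0}\geq 5\eta/3\}$ and lies in the half-plane $\ang{x,u_0}>4\eta/3$.
Choose $R_0\geq 1$ with $D\subseteq\D(0,R_0)$.
Then $D$ and $R_0$ work for every $u$ with $|u-u_0|<\eta/(3R_0)$.
Finitely many of these neighborhoods cover the unit circle, and we take the largest of their radii $R_0$.
\end{proof}

\section{Line transversals and layouts}\label{sec:layouts}

A line which meets several disjoint convex sets puts them in order.
Any other set that meets one of them does so on one of the two sides of the line.
We record this information in the following definition, which is modeled on two-page book embeddings of graphs \cite{BK79}.

\begin{defn}
Let $Z\subseteq\R^2$, and let $\cD$ be a family of convex bodies; both may be infinite.
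A \emph{layout} of $(Z,\cD)$ consists of a linear order $<$ on $Z$ and a sign $c(D,z)\in\{+,-\}$ for each $D\in\cD$ and $z\in Z\cap D$, subject to one condition.
There must be no disjoint $D,D'\in\cD$ and points $z_1<z_2<z_3<z_4$ with $z_1,z_3\in D$, $z_2,z_4\in D'$ and
\[
c(D,z_1)=c(D',z_2)=c(D,z_3)=c(D',z_4).
\]
\end{defn}

When $Z$ and $\cD$ are finite, let $H(Z,\cD)$ be the intersection graph of the singletons $\{z\}$, $z\in Z$, together with the members of $\cD$.
If $\cD$ is contained in an exhaustive family $\cF$, then $H(Z,\cD)$ is an $\cF$-graph: replace each point $z$ by a sufficiently small member of $\cF$ containing it.

\begin{prop}\label{prop:transversal}
Let $(C_v)$ be a convex representation of $H(Z,\cD)$, and let $Z'\subseteq Z$.
If a line $\ell$ meets $C_z$ for every $z\in Z'$, then $(Z',\cD)$ has a layout.
\end{prop}

\begin{proof}
We may assume that $\ell$ is horizontal.
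For $z\in Z'$, choose $q_z\in C_z\cap\ell$.
These points are distinct because the sets $C_z$ are disjoint, and we order $Z'$ by their positions on $\ell$.
For $z\in Z'\cap D$, choose $q_{D,z}\in C_D\cap C_z$.
Put $c(D,z)=+$ if this point is on or above $\ell$, and $c(D,z)=-$ otherwise.

Suppose that $D,D'$ and $z_1<z_2<z_3<z_4$ violate the definition of a layout.
Consider the two polygonal paths with vertices
\[
q_{z_1},\ q_{D,z_1},\ q_{D,z_3},\ q_{z_3}
\qquad\text{and}\qquad
q_{z_2},\ q_{D',z_2},\ q_{D',z_4},\ q_{z_4}.
\]
They lie in the same closed half-plane bounded by $\ell$, and their endpoints alternate along $\ell$, so they intersect.
By convexity, the first lies in $C_{z_1}\cup C_D\cup C_{z_3}$ and the second in $C_{z_2}\cup C_{D'}\cup C_{z_4}$.
But $D\cap D'=\emptyset$, so none of $z_1,D,z_3$ is adjacent to any of $z_2,D',z_4$.
Hence these two unions are disjoint, a contradiction.
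\end{proof}

We need some vocabulary for a linearly ordered set $Z$.
For subsets $A,B$ we write $A<B$ if every element of $A$ precedes every element of $B$.
A \emph{chain} is a sequence of nonempty subsets $B_1<\dots<B_m$.
A \emph{cut} is a partition $Z=Z^-\sqcup Z^+$ with $Z^-<Z^+$, where one part may be empty.
The cut \emph{splits} a subset if both parts meet that subset.
Notice that a cut splits at most one member of a chain.

\begin{lem}\label{lem:cuts}
Fix a layout of $(Z,\cD)$, and let $D,D'\in\cD$ be disjoint.
There are four cuts of $Z$ with the following property.
If $B\subseteq Z$ meets both $D$ and $D'$ and is split by none of the four cuts, then $c(D,\cdot)$ is constant on $B\cap D$, and $c(D',\cdot)$ takes the opposite constant value on $B\cap D'$.
\end{lem}

\begin{proof}
Fix a sign $\sigma$, and consider the disjoint sets
\[
A=\{z\in Z\cap D: c(D,z)=\sigma\},\qquad A'=\{z\in Z\cap D' : c(D',z)=\sigma\}.
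\]
Suppose that $b_1<a<b_2$ and $a_1<b<a_2$, with $a,a_1,a_2\in A$ and $b,b_1,b_2\in A'$.
If $a<b$ then $b_1<a<b<a_2$, and if $b<a$ then $a_1<b<a<b_2$.
Both are forbidden in a layout.
So, after exchanging the names if necessary, no point of $A$ lies between two points of $A'$.

Let $J$ be the smallest interval of $Z$ containing $A'$; then $J\cap A=\emptyset$.
Take the two cuts at the ends of $J$, or any two cuts if $J$ is empty.
A set split by neither of them lies inside $J$ or is disjoint from $J$, so it misses $A$ or $A'$.

Doing this for both signs gives four cuts.
If $B$ is split by none of them, then no sign is used on $B$ by both $D$ and $D'$.
If $B$ meets $D$ and $D'$, then each of them uses some sign on $B$, and the lemma follows.
\end{proof}

We call these the \emph{cuts of the pair} $D,D'$.

\begin{cor}\label{cor:three}
In a layout of $(Z,\cD)$, there are no three pairwise disjoint members of $\cD$ and chain $B_1<\dots<B_{13}$ such that each of the three meets each $B_j$.
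\end{cor}

\begin{proof}
The three pairs have twelve cuts in total, so some $B_j$ is split by none of them.
On this set, the three bodies would have pairwise opposite signs.
\end{proof}

\section{Orders on dense sets}\label{sec:dense}

Throughout this section, $\cF$ is a fixed exhaustive family.
Our goal is to show that $(Z,\cF)$ has no layout when $Z$ is somewhere dense.
Corollary~\ref{cor:three} already rules out some orders on $Z$.
We show that each of the remaining orders encircles some point many times, at many different scales.
We then obtain a contradiction from an odd cycle of bodies placed around that point.

\subsection{Tame orders surround a point}

\begin{defn}
A linear order on a set $Z\subseteq\R^2$ is \emph{tangled} if there are three pairwise disjoint members of $\cF$ and a chain $B_1<\dots<B_{13}$ in $Z$ such that the interior of each of the three meets each $B_j$.
Otherwise, the order is \emph{tame}.
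\end{defn}

A tangled order is already tangled on a finite subset.
Tameness passes to subsets and is preserved by homotheties.
By Corollary~\ref{cor:three}, the order in any layout of $(Z,\cF)$ is tame.

\begin{ex}
The lexicographic order on $\Q^2$ is tangled.
To see this, take three disjoint bodies whose interiors meet a common vertical line, and take thirteen thin vertical strips near this line.
\end{ex}

By a \emph{triangle} in $Z$ we mean a set of three non-collinear points of $Z$.
It \emph{surrounds} the points in the interior of its convex hull.
In the lexicographic order, triangles $T_1<T_2$ never surround a common point.
Tame orders behave in the opposite way.

\begin{lem}\label{lem:step}
Let $I$ be dense in a nonempty open set $O$, and give $I$ a tame order.
Then there are a triangle $T\subseteq I$, a subset $J\subseteq I$ with $T<J$ or $J<T$, and a nonempty open set $O'\subseteq O\cap\conv T$ in which $J$ is dense.
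\end{lem}

\begin{proof}
After shrinking $O$ and $I$ and applying a homothety, we may assume that $O$ is the open unit disk and $I\subseteq O$.
Suppose that the conclusion fails.

\medskip
\noindent{\bf Claim:} If both parts of a cut $I=I^-\sqcup I^+$ contain a triangle, then some line weakly separates $I^-$ from $I^+$.

Both convex hulls have nonempty interior, so it is enough to show that these interiors are disjoint.
If they are not, some small disk lies in the convex hull of finitely many points of $I^-$, and also in the convex hull of finitely many points of $I^+$.
Triangulating these two polygons, we find triangles $T^-\subseteq I^-$ and $T^+\subseteq I^+$ whose convex hulls share a nonempty open set.
This open set lies in $O$, so one of $I^-,I^+$ is dense in a nonempty open subset $O'$ of it.
Taking this part as $J$, and the triangle from the other part as $T$, gives the conclusion of the lemma.
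This proves the claim.
\medskip

Cover $O$ by the interiors of finitely many members of $\cF$ of diameter less than $1/4$.
Let $M$ be their number, and put $m=12M^3+1$.
Choose $3(m+2)$ points of $I\cap\D(0,1/2)$, no three of them collinear, and group them into a chain of triangles $T_0<T_1<\dots<T_{m+1}$.
For $0\leq j\leq m$, consider the cut with lower part $I_j^-=\{x\in I: x\leq\max T_j\}$ and upper part $I_j^+$.
The claim gives a line $\lambda_j$, bounding open half-planes $N_j$ and $P_j$, with $I_j^-\subseteq\overline{N_j}$ and $I_j^+\subseteq\overline{P_j}$.
In particular, $I\cap N_j\subseteq I_j^-$ and $I\cap P_j\subseteq I_j^+$.
Since $\lambda_j$ weakly separates $T_j$ from $T_{j+1}$, it meets $\D(0,1/2)$.
Hence the chord $O\cap\lambda_j$ has length at least $\sqrt3$.

For $1\leq j\leq m$, put
\[
S_j=O\cap P_{j-1}\cap N_j .
\]
This open convex set is nonempty, because it contains the interior of $\conv T_j$.
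Moreover $I\cap S_j\subseteq I_{j-1}^+\cap I_j^-$, so the sets $I\cap S_1,\dots,I\cap S_m$ form a chain.

The points of $I$ in $O\cap N_{j-1}$ belong to $I_{j-1}^-\subseteq I_j^-\subseteq \overline{N_j}$.
They are dense in the open set $O\cap N_{j-1}$, so $O\cap N_{j-1}\subseteq N_j$.
Therefore the chord $O\cap\lambda_j$ lies in $O\cap\overline{P_{j-1}}\cap\overline{N_j}$.
Joining its points to a point of $S_j$, we see that it lies in the closure of $S_j$.
Since $I$ is dense in $S_j$, the set $I\cap S_j$ contains three points at mutual distances greater than $1/2$.

These three points lie in the interiors of three bodies of our cover, and the three bodies are pairwise disjoint because their diameters are less than $1/4$.
By the choice of $m$, the same three bodies occur for thirteen values of $j$.
So the order is tangled, a contradiction.
\end{proof}

\begin{cor}\label{cor:surround}
Let $Z$ be somewhere dense, with a tame order, and let $N\geq 1$.
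Then some point of $Z$ is surrounded by each member of a chain of $N$ triangles in $Z$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:step} $N$ times, each time to the pair $J,O'$ produced by the previous step.
Each triangle precedes all the later ones or follows all the later ones, so the triangles can be renumbered to form a chain.
They all surround every point of $Z$ in the last open set.
\end{proof}

\subsection{Windows at many scales}

Corollary~\ref{cor:surround} gives no control over the shapes or relative sizes of the triangles.
We recover this control by compactness.
From now on we use chains of $169=12\cdot 14+1$ triangles.

\begin{lem}\label{lem:finite}
There are a finite set $F\subseteq\R^2$ and a number $\eta>0$, with distinct points of $F$ more than $2\eta$ apart, such that the following holds.
Let $F'$ be obtained by moving each point of $F$ by at most $\eta$, and give $F'$ a tame order.
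Then there are a point $p\in F'$ and a chain of triangles $T_1<\dots<T_{169}$ in $F'$ with
\[
\D(p,2\eta)\subseteq\conv T_j\subseteq \D(p,1)\qquad\text{for all } j.
\]
\end{lem}

\begin{proof}
Call an order on a finite point set \emph{settled} if it is tangled, or if some point of the set is surrounded by each member of a chain of $169$ triangles.
By Corollary~\ref{cor:surround}, every linear order on $\Q^2$ is settled on some finite subset.
The space of linear orders on $\Q^2$ is compact in the product topology.
Being settled on a given finite subset is an open condition, which persists when the subset is enlarged.
So there is one finite set $F$ on which every order of $\Q^2$ is settled.
Every order on $F$ extends to $\Q^2$, and is therefore settled.
After a homothety, $F$ has diameter at most $1/2$.

There are finitely many orders on $F$.
For each tangled one, fix three bodies and a chain which show that it is tangled.
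For each tame one, fix a point $p$ and a chain of $169$ triangles $T_j$ surrounding it.
Choose $\eta\leq 1/4$ so small that three conditions hold: the points of $F$ are more than $2\eta$ apart; a point of $F$ in the interior of one of the fixed bodies stays there when moved by at most $\eta$; and $\D(p,4\eta)\subseteq\conv T_j$ for each fixed point $p$ and each of its triangles.

Now take a tame order on $F'$ and transfer it to $F$.
It is tame on $F$, by the second condition.
Let $p'$ and $T_j'$ be the moved copies of the point and the triangles fixed for this order.
Moving the points changes support functions by at most $\eta$, so $\conv T_j'\supseteq\D(p,3\eta)\supseteq\D(p',2\eta)$.
Finally, $F'$ has diameter at most $1$.
\end{proof}

Fix $F$ and $\eta$ as in Lemma~\ref{lem:finite}.
They depend only on $\cF$.

\begin{defn}
Let $Z\subseteq\R^2$ be linearly ordered.
A \emph{window} of radius $\rho$ at a point $p$ is a chain of triangles $T_1<\dots<T_{169}$ in $Z$ with $\D(p,2\eta\rho)\subseteq\conv T_j\subseteq\D(p,\rho)$ for all $j$.
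\end{defn}

\begin{prop}\label{prop:windows}
Let $Z$ be dense in a nonempty open set $O$, with a tame order.
For all $m\geq 0$ and $\theta,\rho_0>0$, some point $p\in Z\cap O$ has windows of radii $\rho_1,\dots,\rho_m$ with $\rho_w\leq\theta\rho_{w-1}$ for $1\leq w\leq m$.
\end{prop}

\begin{proof}
We use induction on $m$, for all $O$ and $\rho_0$ at once.
The case $m=0$ is trivial.
For $m\geq1$, choose $0<\rho_1\leq\theta\rho_0$ and $a\in\R^2$ with $a+\rho_1F\subseteq O$.
For each $x\in F$, apply the inductive hypothesis to the set of points of $O$ at distance less than $\eta\rho_1$ from $a+\rho_1x$, with $\rho_1$ in the role of $\rho_0$.
This gives a point $p_x\in Z$ in that set with $m-1$ windows of suitably decreasing radii.

The order on $\{p_x:x\in F\}$ is tame.
By Lemma~\ref{lem:finite}, rescaled by $\rho_1$, one of the points $p_x$ also has a window of radius $\rho_1$.
\end{proof}

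\subsection{Graphs that cannot be pierced}

\begin{prop}\label{prop:nolayout}
If $Z$ is somewhere dense, then $(Z,\cF)$ has no layout.
\end{prop}

\begin{proof}
Suppose that there is a layout.
Its order is tame, by Corollary~\ref{cor:three}.

Let $R$ be given by Lemma~\ref{lem:uniform} for our number $\eta$.
Choose an odd $k\geq 3$ with $2\sin(\pi/2k)<2\eta/R$, and let $u_i$ be the unit vector at angle $i(\pi-\pi/k)$.
Since $k$ is odd, $u_i$ depends only on $i$ modulo $k$, and
\begin{equation}\label{eq:opposite}
|u_i+u_{i+1}|<2\eta/R\qquad\text{for all } i .
\end{equation}
Put $m=2(4k+1)^{169}+1$ and $\theta=\eta/(2R)$.
By Proposition~\ref{prop:windows}, there is a point $p$ with windows $T_1^w<\dots<T_{169}^w$ of radii $\rho_w$, for $1\leq w\leq m$, such that $\rho_{w+1}\leq\theta\rho_w$.
We translate so that $p=0$.
With $\eta'=\eta\rho_m/\rho_1$, define the following members of $\cF$:
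\[
D_i^w=\rho_w D_\eta(u_i),\qquad E_i=\rho_1D_{\eta'}(-u_i),\qquad E_i'=\rho_1D_{\eta'}(u_i).
\]
They have four properties.
\begin{enumerate}[(a)]
\item The triangle $T_j^w$ meets $D_i^w$, $E_i$ and $E_i'$, for all $i,j,w$.
Indeed, for any unit vector $u$, the point $2\eta\rho_wu$ lies in $\conv T_j^w$.
So some $x\in T_j^w$ has $\ang{x,u}\geq 2\eta\rho_w\geq 2\eta'\rho_1$ and $|x|\leq\rho_w\leq\rho_1$.
\item The bodies $D_i^w$ and $D_{i+1}^w$ are disjoint.
A common point $x$ would satisfy $|x|\leq R\rho_w$ and $\ang{x,u_i+u_{i+1}}\geq2\eta\rho_w$, contrary to \eqref{eq:opposite}.
\item The bodies $D_1^1,\dots,D_1^m$ are pairwise disjoint, because they lie in the pairwise disjoint annuli $\eta\rho_w\leq|x|\leq R\rho_w$.
\item The body $E_i$ is disjoint from $E_i'$ and from every $D_i^w$, because the line $\ang{x,u_i}=0$ strictly separates it from them.
\end{enumerate}

By (d), Lemma~\ref{lem:cuts} applies to each of the $k$ pairs $E_i,E_i'$.
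Their cuts divide $Z$ into at most $4k+1$ intervals, which we call \emph{segments}.

\medskip
\noindent{\bf Claim 1:} Some segment contains thirteen triangles of one window.

Using (a), choose $x_j^w\in T_j^w\cap D_1^w$.
Define the \emph{type} of the window $w$ to be the list of the segments containing $x_1^w,\dots,x_{169}^w$.
By the choice of $m$, three windows have the same type.
If thirteen different segments appeared in this list, then the three corresponding bodies $D_1^w$ would each meet all of them.
This is impossible by (c) and Corollary~\ref{cor:three}.

So at most twelve segments appear.
Let $w$ be one of the three windows.
Since $169>12\cdot14$, one segment contains fifteen of the points $x_j^w$.
The triangles of the middle thirteen lie between the first and the last of these points, and so they lie in the segment.
This proves Claim 1.
\medskip

Let $S$ and $w$ be the segment and the window given by Claim 1.
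The set $S$ meets $E_i$ and $E_i'$ by (a), and it is split by none of their cuts.
By Lemma~\ref{lem:cuts}, the function $c(E_i,\cdot)$ has a constant value $\sigma_i$ on $S\cap E_i$.

\medskip
\noindent{\bf Claim 2:} $\sigma_{i+1}=-\sigma_i$ for every $i$ modulo $k$.

By (b) and (d), each of the three pairs
\[
D_i^w,\,E_i;\qquad D_{i+1}^w,\,E_{i+1};\qquad D_i^w,\,D_{i+1}^w
\]
consists of disjoint bodies.
These pairs have twelve cuts in total, so one of the thirteen triangles in $S$ is split by none of them.
By (a), this triangle meets all four bodies.
Apply Lemma~\ref{lem:cuts} to it.
The first pair shows that $D_i^w$ has sign $-\sigma_i$ on the triangle, and the second shows that $D_{i+1}^w$ has sign $-\sigma_{i+1}$.
The third shows that these two signs are opposite.
This proves Claim 2.
\medskip

Since $k$ is odd, Claim 2 is a contradiction.
\end{proof}

\begin{againthree}
Let $\cF$ be an exhaustive family and let $r\geq1$.
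There is an $\cF$-graph $H$ such that, for every convex representation of $H$ and any $r$ lines, some set of the representation misses all $r$ lines.
\end{againthree}

\begin{proof}
Call a pair $(Z,\cD)$ \emph{$r$-divisible} if $Z$ can be partitioned into $r$ possibly empty classes $Z_1,\dots,Z_r$ such that each $(Z_t,\cD)$ has a layout.
In any partition of $\Q^2$ into $r$ classes, one class is somewhere dense.
So $(\Q^2,\cF)$ is not $r$-divisible, by Proposition~\ref{prop:nolayout}.

A witness of $r$-divisibility assigns one of finitely many values to each point (its class), to each pair of points (their order), and to each incident pair $(D,z)$ (its sign).
Every condition on these values involves only finitely many of them.
By compactness, there are finite sets $Z\subseteq\Q^2$ and $\cD\subseteq\cF$ such that $(Z,\cD)$ is not $r$-divisible.
Let $H=H(Z,\cD)$, which is an $\cF$-graph.

Suppose that in some convex representation of $H$, every set meets one of the lines $\ell_1,\dots,\ell_r$.
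Put $z\in Z_t$ if $\ell_t$ is the first of these lines to meet $C_z$.
By Proposition~\ref{prop:transversal}, each $(Z_t,\cD)$ has a layout, a contradiction.
\end{proof}

\section{Non-convex pseudo-disk graphs}\label{sec:nonconvex}

We now use the graph of Theorem~\ref{thm:gadget} to mark the cells of a pseudoline arrangement.
Helly's theorem will let us handle the separating lines three at a time, so that one graph serves for arrangements of all sizes.

\subsection{Stretchability and convexity}

Fix an exhaustive family $\cF$, and let $H$ be the graph given by Theorem~\ref{thm:gadget} for $r=3$.

\begin{defn}
Let $\cA$ be a simple arrangement of $n$ pseudolines.
The graph $G_\cF(\cA)$ consists of $2n$ vertices $v_i^+,v_i^-$, for $1\leq i\leq n$, and disjoint copies $H_s$ of $H$, one for each $s\in\cS(\cA)$.
Besides the edges inside the copies, it has the following edges:
\begin{itemize}
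\item $v_i^\sigma$ is adjacent to $v_j^\tau$ whenever $i\neq j$, for all signs $\sigma,\tau$;
\item every vertex of $H_s$ is adjacent to $v_i^{s_i}$, for every $i$.
\end{itemize}
When $\cF$ is the family of disks, we write $G(\cA)$ for this graph.
\end{defn}

\begin{prop}\label{prop:forward}
If $\cA$ is stretchable, then $G_\cF(\cA)$ is an $\cF$-graph.
\end{prop}

\begin{proof}
Take oriented lines $\ell_1,\dots,\ell_n$ whose cells have the sign vectors $\cS(\cA)$, and let $\ell_i^+,\ell_i^-$ be the open half-planes bounded by $\ell_i$.
In the cell with sign vector $s$, choose a closed disk $Q_s$.
Represent $H_s$ by members of $\cF$ inside $Q_s$, which is possible because $\cF$ is closed under homotheties.
Represent $v_i^\sigma$ by a member of $\cF$ which lies in $\ell_i^\sigma$ and contains every $Q_s$ with $s_i=\sigma$.

The bodies for $v_i^+$ and $v_i^-$ are disjoint.
The bodies of $H_s$ meet the body for $v_i^{s_i}$, and miss both the body for $v_i^{-s_i}$ and the bodies of the other copies of $H$.
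If $i\neq j$, then the two pseudolines cross, so for all signs $\sigma,\tau$ some $s\in\cS(\cA)$ has $s_i=\sigma$ and $s_j=\tau$.
The bodies for $v_i^\sigma$ and $v_j^\tau$ then both contain $Q_s$.
\end{proof}

\begin{prop}\label{prop:backward}
If $G_\cF(\cA)$ is convex, then $\cA$ is stretchable.
\end{prop}

\begin{proof}
Take a representation by compact convex sets.
The sets for $v_i^+$ and $v_i^-$ are disjoint, so there is an oriented line $\ell_i$ whose open half-planes $\ell_i^+$ and $\ell_i^-$ contain them, respectively.

Fix $s\in\cS(\cA)$ and three indices $i,j,k$.
By the choice of $H$, some vertex of $H_s$ is represented by a set $C$ which misses $\ell_i$, $\ell_j$ and $\ell_k$.
The set $C$ meets the set for $v_i^{s_i}$, so it meets $\ell_i^{s_i}$.
Since $C$ is convex and misses $\ell_i$, it is contained in $\ell_i^{s_i}$.
The same holds for $j$ and $k$, and hence
\[
\ell_i^{s_i}\cap\ell_j^{s_j}\cap\ell_k^{s_k}\neq\emptyset .
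\]
By Helly's theorem, the $n$ open half-planes $\ell_1^{s_1},\dots,\ell_n^{s_n}$ have a common point.
Thus every $s\in\cS(\cA)$ is the sign vector of a cell of $\ell_1,\dots,\ell_n$.
These lines have at most $1+n+\binom n2=|\cS(\cA)|$ cells, so there are no other cells.
\end{proof}

It remains to represent $G(\cA)$ by pseudo-disks, whether or not $\cA$ is stretchable.
We do this by enclosing each pseudoline between two disjoint pseudocircles.
This device is used for arrangements of circles in \cite{BMMPTV}, and in a similar form in \cite{FS20}.

\begin{prop}\label{prop:pseudo}
For every simple pseudoline arrangement $\cA$, the graph $G(\cA)$ is a pseudo-disk graph.
\end{prop}

\begin{proof}
Let $W$ be a closed rectangle which has all crossings of $\cA$ in its interior, and which every pseudoline enters on the left and leaves on the right.
Replace the $i$-th pseudoline in $W$ by two parallel arcs $\gamma_i^+$ and $\gamma_i^-$, just above and just below it.
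We take them so close that arcs with different indices cross exactly once, and so that every cell of $\cA$ contains a nonempty open subset of $W$ outside the $n$ thin strips between the arcs.
Let $W_i^+$ be the closed part of $W$ above $\gamma_i^+$, and let $W_i^-$ be the closed part below $\gamma_i^-$.

With suitable numbering, the pseudolines meet $\partial W$ in the cyclic order $1,\dots,n,1,\dots,n$.
Choose $n$ distinct lines through the origin whose rays have the same cyclic order.
Choose a unit normal $u_i$ of the $i$-th line, pointing to the side which corresponds to the upper side of the $i$-th pseudoline.
Let $K_i^\pm=\D(\pm u_i,1-\delta)$.

When $\delta=0$, two of these disks with different indices have boundaries which cross transversally, at the origin and at one other point.
Choose a closed disk $\Omega$ about the origin which excludes all of these other points.
If $\Omega$ is small, then $\partial K_i^\sigma$ crosses $\partial\Omega$ in two points, close to the $i$-th line and on its side $\sigma$.
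So these $4n$ points have the same cyclic order as the ends of the arcs $\gamma_i^\sigma$.
Now take $\delta>0$ so small that this cyclic order persists, and that boundaries with different indices still cross once inside $\Omega$ and once outside.
Notice that $K_i^+\cap K_i^-=\emptyset$.

There is a homeomorphism $h:W\to\Omega$ which takes $W_i^\sigma\cap\partial W$ onto $K_i^\sigma\cap\partial\Omega$, for all $i$ and $\sigma$.
Represent $v_i^\sigma$ by the Jordan region
\[
U_i^\sigma=(K_i^\sigma\setminus\Omega)\cup h(W_i^\sigma).
\]
Then $U_i^+$ and $U_i^-$ are disjoint.
For $i\neq j$, the boundaries of $U_i^\sigma$ and $U_j^\tau$ cross exactly twice, once inside $\Omega$ and once outside.
For each $s\in\cS(\cA)$, there is a small disk in $\Omega$ which lies in the interior of $U_i^{s_i}$ for every $i$, and hence misses every $U_i^{-s_i}$.
Inside it, place a representation of $H_s$ by disks which form a family of pseudo-disks.
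The boundaries of these disks miss all the other boundaries, so the whole collection is a family of pseudo-disks.
It represents $G(\cA)$.
\end{proof}

\begin{againone}
For every simple pseudoline arrangement $\cA$, the graph $G(\cA)$ is a pseudo-disk graph, and the following are equivalent: $\cA$ is stretchable; $G(\cA)$ is a disk graph; $G(\cA)$ is convex.
In particular, there are pseudo-disk graphs which are not convex.
\end{againone}

\begin{proof}
The first statement is Proposition~\ref{prop:pseudo}.
The equivalence follows from Propositions~\ref{prop:forward} and~\ref{prop:backward}, since disks are convex.
Non-stretchable simple arrangements exist by Theorem~\ref{thm:minimal}.
\end{proof}

No finite list of forbidden induced subgraphs picks out the convex graphs among the pseudo-disk graphs:

\begin{cor}\label{cor:local}
For every $N$, there is a non-convex pseudo-disk graph in which every induced subgraph on at most $N$ vertices is a disk graph.
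\end{cor}

\begin{proof}
Take $\cA$ as in Theorem~\ref{thm:minimal}, with more than $\max(N,3)$ pseudolines.
Then $G(\cA)$ is a non-convex pseudo-disk graph.
Any set of at most $N$ vertices avoids both $v_i^+$ and $v_i^-$ for some $i$.
Deleting the $i$-th pseudoline leaves a stretchable arrangement, and deleting the $i$-th coordinate of any $s\in\cS(\cA)$ gives the sign vector of one of its cells.
Repeat the proof of Proposition~\ref{prop:forward} for this smaller arrangement, choosing the disks $Q_s$ to be disjoint when two of them fall in the same cell.
This represents $G(\cA)-\{v_i^+,v_i^-\}$ by disks.
\end{proof}

\subsection{Every intermediate class is hard to recognize}

\begin{againtwo}
Let $\cF$ be an exhaustive family, and let $\cC$ be a class of convex graphs which contains all $\cF$-graphs.
Then recognizing $\cC$ is $\exists\R$-hard.
\end{againtwo}

\begin{proof}
The graph $H$ depends only on $\cF$, and $\cS(\cA)$ can be read off from a wiring diagram in polynomial time.
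So $G_\cF(\cA)$ has $O(n^2)$ vertices and can be constructed in polynomial time.
If $\cA$ is stretchable, then $G_\cF(\cA)\in\cC$ by Proposition~\ref{prop:forward}.
If $G_\cF(\cA)\in\cC$, then $\cA$ is stretchable by Proposition~\ref{prop:backward}.
The result now follows from Theorem~\ref{thm:mnev}.
\end{proof}

By Example~\ref{ex:exhaustive}, this includes the statement given in the introduction.
We single out two consequences for pseudo-disks.

\begin{cor}
Recognizing the intersection graphs of families of convex pseudo-disks is $\exists\R$-hard.
Deciding whether a graph is convex is $\exists\R$-complete even when the input is promised to be a pseudo-disk graph.
\end{cor}

\begin{proof}
The first class lies between the disk graphs and the convex graphs.
For the second statement, hardness follows from Theorems~\ref{thm:separation} and~\ref{thm:mnev}, since $G(\cA)$ can be constructed in polynomial time.
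Recognizing convex graphs lies in $\exists\R$ by \cite{Sch10}.
\end{proof}

\section{Open questions}\label{sec:questions}

We close with some questions about the size of our examples and the reach of the method.

\subsection{Small examples}

Our non-convex pseudo-disk graphs could be found by exhaustive search, but the proof gives no useful estimate of their size.
Triangle-free pseudo-disk graphs are convex, so any example contains a triangle.

\begin{question}
What is the smallest number of vertices of a non-convex pseudo-disk graph?
What is the smallest clique number of such a graph?
\end{question}

There is a similar question for Theorem~\ref{thm:gadget}.
Let $r(N)$ be the least $r$ such that every disk graph on $N$ vertices has a convex representation whose sets can be pierced by $r$ lines.
We have shown that $r(N)$ is unbounded.

\begin{question}
Does $r(N)$ grow at least like a positive power of $N$?
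\end{question}

\subsection{Other families of shapes}

The proof of Proposition~\ref{prop:nolayout} uses bodies of very different sizes, and so does the reduction.
Recognizing unit disk graphs is $\exists\R$-hard \cite{KaM12}, but our method does not reach them.

\begin{question}
Is every class between the unit disk graphs and the convex graphs $\exists\R$-hard to recognize?
\end{question}

Some hypothesis on the shapes is needed in Theorem~\ref{thm:hard}, unless $\mathrm{NP}=\exists\R$.
For a convex polygon with rational vertices, recognizing the intersection graphs of its homothets lies in NP \cite{MLL13}.

\begin{question}
Does Theorem~\ref{thm:hard} hold for the homothets of every convex body which is not a polygon?
\end{question}

\end{document}
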